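\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\KK}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Res}{\operatorname*{Res}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title[Solvable Artin representations and the residual spectrum]{Solvable Artin representations of GO$(4)$-type and the residual spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\bf Introduction}

Let $F$ be a number field with absolute Galois group $\Gamma_F$, and let $\rho:\Gamma_F\to\GL(n,\C)$ be an Artin representation, that is, a continuous homomorphism. One calls $\rho$ {\it modular} if $L(s,\rho)$ is the finite part of the $L$-function of an isobaric automorphic representation of $\GL(n,\A_F)$. Langlands conjectured that every $\rho$ is modular. Write $\GO(n,\C)$ for the group of linear maps that preserve a non-degenerate symmetric bilinear form on $\C^n$ up to a scalar. We give a short proof of the following theorem of Ramakrishnan ([Ra2]).

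\begin{stmt}{Theorem A}
Let $F$ be a number field and $\rho:\Gamma_F\to\GO(4,\C)$ an Artin representation with solvable image. There is an isobaric automorphic representation $\Pi$ of $\GL(4,\A_F)$ such that $L(s,\Pi_v)=L(s,\rho_v)$ at every finite place $v$. In particular $L(s,\rho)=L(s,\Pi_f)$. The representation $\Pi$ is cuspidal if and only if $\rho$ is irreducible.
\end{stmt}

The earlier proofs known to us first construct a functorial transfer to $\GL(4)$ for all cusp forms on $\GL(2)$. Ramakrishnan uses his product $\GL(2)\times\GL(2)\to\GL(4)$ ([Ra1]) and then builds the Asai transfer. This takes the converse theorem for $\GL(4)$, a twisted triple product integral, a study of its bad local factors and of its growth in vertical strips, and a patching argument over infinitely many extensions. Krishnamurthy ([Kr]) obtained the Asai transfer from the converse theorem and the Langlands--Shahidi method. It can also be extracted from Kim's exterior square transfer ([K2]), or from the transfer for general spin groups ([AS1], [AS2]), both of which rest on converse theorems in higher rank.

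We neither use nor construct these transfers. We argue by induction on the order of the image of $\rho$. Cyclic descent supplies a cusp form on $\GL(4)$ whose Satake parameters are the right ones up to roots of unity, and the whole difficulty is to remove those roots of unity. This is done by Theorem B below.

Denote Satake parameters by $t_v(\cdot)$. We call a cuspidal representation {\it tempered outside $S$} if, at the places not above the finite set $S$, it is unramified and its Satake parameters have eigenvalues of absolute value $1$. For a family of matrices $X=(X_v)$ put
$$
L^S(s,X)=\prod_{v\notin S}\det(1-q_v^{-s}X_v)^{-1}.
$$
Let $K$ be a quadratic \'etale $F$-algebra and $\pi$ a cuspidal representation of $\GL(2,\A_K)$. We allow $K=F\times F$, in which case $\pi$ is a pair of cuspidal representations over $F$. At a place $v$ of $F$ unramified for $K$ and $\pi$, define an automorphism $\As_v(\pi)$ of $\C^2\otimes\C^2$ by
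$$
\As_v(\pi)(x\otimes y)=
\begin{cases}
t_w(\pi)x\otimes t_{w'}(\pi)y & \text{if $v$ splits into $w,w'$,}\\
t_w(\pi)y\otimes x & \text{if $v$ is inert and $w\mid v$.}
\end{cases}
$$

\begin{stmt}{Theorem B}
Let $\Pi$ and $\pi$ be cuspidal representations of $\GL(4,\A_F)$ and $\GL(2,\A_K)$, both tempered outside a finite set $S$ that contains the infinite places and those ramified in $K$. Put $A_v=t_v(\Pi)$ and $B_v=\As_v(\pi)$. If $L^S(s,A\otimes B^{-1})$ is unbounded as $s\to1^+$, then $A_v$ and $B_v$ are conjugate for almost all $v$.
\end{stmt}

Here is the reason. The hypothesis forces an Eisenstein series on $\GSpin(12)$ to have a pole at $s=1$. The residue is square-integrable, so its local components are unitary. Up to a scalar, its Satake parameter at $v$ is $q_v^{-1}A_v\oplus B_v\oplus q_vA_v^{-1}$. The following local statement shows that unitarity is possible only when $A_v$ is conjugate to $B_v$.

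\begin{stmt}{Proposition C}
Let $k$ be a $p$-adic field whose residue field has odd order $q$, and let $V$ be a quadratic space over $k$ of dimension $2m\geq6$ that contains a self-dual lattice. Let $J$ be an irreducible unitary spherical representation of $\SO(V)$, with Satake parameter $t\in\mathrm{O}(2m,\C)$. Assume that $\pm q^{-1/2}$ are not eigenvalues of $t$. Then the rational function $\det(z-q^{-1}t)/\det(z-t)$ has no pole in the disc $|z|\leq q^{-1}$.
\end{stmt}

We prove this directly from Macdonald's formula and an inequality for one Hecke operator. The main global inputs are the Langlands--Tunnell theorem, the Gelbart--Jacquet lift, cyclic base change and Langlands' theory of Eisenstein series, on all of which the earlier proofs also depend. We need no functional equation, growth estimate or ramified local factor for twisted Asai $L$-functions, and dihedral and distinguished forms need no separate treatment.

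Several ideas are borrowed. The plan of descending first and identifying the descent afterwards is that of Langlands and Tunnell ([La3], [Tu]). Martin ([Ma]) and Wang ([Wan]) follow it on $\GL(4)$, making the identification with Kim's exterior square. Section 15 of the recent preprint [X] approaches cyclic descent through a quotient of Rankin--Selberg $L$-functions; we use nothing from it. Reading $L$-functions off constant terms is the method of Langlands and Shahidi ([La1], [Sh2]). It was Kim ([K1]) who played the unitarity of a residue against the local unitary dual. He did so to exclude poles, whereas we start from a pole. The link between a pole at $s=1$ and functoriality also underlies automorphic descent ([GRS], [HS]). For split groups the spherical unitary dual is known completely ([Ba]), which is much more than Proposition C says. The statement of Theorem B follows from the known transfers and [JS]. What is new, as far as we know, is its direct proof and its use for Theorem A.

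Sections 1 and 2 contain routine reductions, similar to those of [Ra2]. Section 3 deduces Theorem A from Theorem B. Proposition C is proved in section 4 and Theorem B in section 5.

\section{\bf Preliminaries}

We identify characters of $\Gamma_F$ with idele class characters of finite order. We write $\pi\leftrightarrow\rho$ if $t_v(\pi)$ is conjugate to $\rho(\Fr_v)$ for almost all $v$. An isobaric $\pi$ with this property is unique ([JS]). A cuspidal representation that is tempered outside a finite set has unitary central character, and so is unitary. We shall use the following four results.

\begin{enumerate}
\item[(1.1)] (Tate; see [Se], \S6.) Every continuous homomorphism $\Gamma_F\to\PGL(2,\C)$ lifts to an Artin representation $\Gamma_F\to\GL(2,\C)$.
\item[(1.2)] ([La3], [Tu].) For every irreducible two-dimensional Artin representation $\sigma$ with solvable image there is a cuspidal $\pi\leftrightarrow\sigma$.
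\item[(1.3)] ([GeJ].) If $\pi$ is cuspidal on $\GL(2)$ and has no non-trivial self-twist, there is a cuspidal $\Ad(\pi)$ on $\GL(3)$ with Satake parameter $\Ad(t_v(\pi))$ for almost all $v$.
\item[(1.4)] ([AC], ch.~3, Theorems 4.2 and 6.2.) Let $F'/F$ be cyclic of prime degree $\ell$ and let $\Pi'$ be cuspidal on $\GL(n,\A_{F'})$. If $\Pi'$ is Galois invariant, there is a cuspidal $\Pi$ on $\GL(n,\A_F)$ with $t_v(\Pi)^{[F'_w:F_v]}$ conjugate to $t_w(\Pi')$ for almost all $v$ and all $w\mid v$. If it is not, there is a cuspidal $\Pi$ on $\GL(n\ell,\A_F)$ with $L(s,\Pi_v)=\prod_{w\mid v}L(s,\Pi'_w)$ for almost all $v$.
\end{enumerate}

Let $K/F$ be a quadratic field extension, $\theta\in\Gamma_F\setminus\Gamma_K$, and $\sigma$ a two-dimensional Artin representation of $\Gamma_K$. Its {\it tensor induction} $\As(\sigma)$ is the representation of $\Gamma_F$ on $\C^2\otimes\C^2$ given by
$$
\As(\sigma)(\gamma)=\sigma(\gamma)\otimes\sigma(\theta^{-1}\gamma\theta)\quad(\gamma\in\Gamma_K),
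\qquad
\As(\sigma)(\theta)(x\otimes y)=\sigma(\theta^2)y\otimes x.
$$
Its isomorphism class does not depend on $\theta$. When $K=F\times F$, we let $\sigma$ stand for a pair $(\sigma_1,\sigma_2)$ of representations of $\Gamma_F$ and put $\As(\sigma)=\sigma_1\otimes\sigma_2$. In both cases, $\pi\leftrightarrow\sigma$ implies that $\As_v(\pi)$ is conjugate to $\As(\sigma)(\Fr_v)$ for almost all $v$. (For inert $v$, take $\theta=\Fr_v$.)

\begin{stmt}{Lemma 1.5}
Let $\rho:\Gamma_F\to\GO(4,\C)$ be irreducible with solvable image. There are a quadratic \'etale algebra $K$, a cuspidal representation $\pi$ of $\GL(2,\A_K)$, tempered outside a finite set, and a character $\beta$ of $\Gamma_F$, such that $\rho(\Fr_v)$ is conjugate to $\beta(\Fr_v)\As_v(\pi)$ for almost all $v$.
\end{stmt}

\begin{proof}
Give $\C^2\otimes\C^2$ the product of the two symplectic forms. The isotropic lines form the quadric $\mathbb P^1\times\mathbb P^1$, whence the classical isomorphism
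$$
\GO(4,\C)/\C^\times=(\PGL(2,\C)\times\PGL(2,\C))\rtimes\langle\varsigma\rangle,
\qquad \varsigma(x\otimes y)=y\otimes x.
$$
Let $\bar\rho$ be the projectivization of $\rho$, and let $K$ be the algebra defined by its projection to $\langle\varsigma\rangle$.

If $K=F\times F$, lift the two components of $\bar\rho$ by (1.1) to a pair $\sigma$. If $K$ is a field, let $\bar\sigma,\bar\sigma'$ be the components of $\bar\rho|_{\Gamma_K}$, having first conjugated so that $\bar\rho(\theta)=(g,1)\varsigma$. Computing $\bar\rho(\theta^2)$ and $\bar\rho(\theta^{-1}\gamma\theta)$ gives $g=\bar\sigma(\theta^2)$ and $\bar\sigma'(\gamma)=\bar\sigma(\theta^{-1}\gamma\theta)$. Lift $\bar\sigma$ to $\sigma$ by (1.1).

In either case $\rho$ and $\As(\sigma)$ have the same projectivization, so $\rho\simeq\As(\sigma)\otimes\beta$ for a character $\beta$. The representation $\sigma$ (or each member of the pair) has solvable image, and it is irreducible because $\rho$ is. Take $\pi\leftrightarrow\sigma$ by (1.2).
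\end{proof}

The next lemma is proved by the usual comparison of functional equations, as in [DS], \S4.

\begin{stmt}{Lemma 1.6}
If $\pi$ is cuspidal and $\pi\leftrightarrow\rho$, then $L(s,\pi_v)=L(s,\rho_v)$ at every finite place $v$.
\end{stmt}

\begin{proof}
Let $S$ be a finite set, containing $v$ and the infinite places, outside which $\pi$ and $\rho$ are unramified and match. By Grunwald--Wang there is a character $\chi$ of finite order with $\chi_v=1$, so ramified at the other finite places of $S$ that the $L$-factors there of $\pi\otimes\chi$, $\rho\otimes\chi$ and their duals are all $1$. The quotient of the completed $L$-functions of $\pi\otimes\chi$ and $\rho\otimes\chi$ is then $D=D_vD_\infty$, where $D_v(s)=L(s,\pi_v)/L(s,\rho_v)$ and $D_\infty$ is a ratio of gamma factors. Define $D^\vee$ in the same way from the duals.

The local $L$-factors of Artin representations and of unitary cuspidal representations have no zeros, and no poles in $\Re s\geq\frac12$ ([BaR], Proposition 2.1). So $D$ and $D^\vee$ have neither zeros nor poles there. By the two functional equations $D(s)/D^\vee(1-s)$ is an exponential, so $D$ has no zeros or poles at all. Those of $D_\infty$ lie in a horizontal strip, while $D_v$ has period $2\pi i/\log q_v$. Hence $D_v$ has none. It is a ratio of polynomials in $q_v^{-s}$ with constant term $1$, so it equals $1$.
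\end{proof}

\section{\bf The reducible case}

Let $\rho$ be as in Theorem A and reducible. It suffices to find a cuspidal $\pi_i\leftrightarrow\rho_i$ for each irreducible summand $\rho_i$. The isobaric sum $\boxplus_i\pi_i$ is then non-cuspidal, and it has the required local factors by Lemma 1.6. Class field theory and (1.2) deal with summands of dimension $1$ and $2$.

Suppose $\rho=\rho_1\oplus\rho_2$ with $\rho_1$ irreducible of dimension $3$. By Schur's lemma the two summands are orthogonal, so $\rho_1$ takes values in
$$
\GO(3,\C)=\C^\times\times\SO(3,\C)=\C^\times\times\Ad(\PGL(2,\C)).
$$
By (1.1), $\rho_1\simeq\Ad(\sigma)\otimes\beta$ with $\beta$ a character and $\sigma$ two-dimensional with solvable image. Since $\sigma\otimes\sigma^\vee=1\oplus\Ad(\sigma)$ and $\Ad(\sigma)$ is irreducible, $\sigma$ is irreducible and has no non-trivial self-twist. By Chebotarev's theorem, the cuspidal $\pi\leftrightarrow\sigma$ has none either. So by (1.3) we may take $\pi_1=\Ad(\pi)\otimes\beta$. \qed

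\section{\bf Modularity modulo Theorem B}

Let $\rho$ be as in Theorem A and irreducible. By Lemma 1.6 it is enough to find a cuspidal $\Pi\leftrightarrow\rho$. We use induction on the order of the image of $\rho$, for all number fields at once. That image is solvable and non-trivial, so the field cut out by $\rho$ contains a cyclic extension $F'/F$ of prime degree. The restriction $\rho'$ of $\rho$ to $\Gamma_{F'}$ has smaller image.

Suppose $\rho'$ is reducible. By Clifford theory, $[F':F]=2$ and $\rho$ is induced from an irreducible two-dimensional representation of $\Gamma_{F'}$ that is not isomorphic to its conjugate. Then (1.2) and the second half of (1.4) give $\Pi$.

Suppose $\rho'$ is irreducible. By induction there is a cuspidal $\Pi'\leftrightarrow\rho'$, and it is Galois invariant by uniqueness. Let $\Pi$ be a descent of $\Pi'$, as in (1.4). Take $K,\pi,\beta$ from Lemma 1.5, and let $S$ be a sufficiently large finite set of places. For $v\notin S$ and $w\mid v$, the matrices $t_v(\Pi)^f$ and $\rho(\Fr_v)^f$ are conjugate, where $f=[F'_w:F_v]$. So $\Pi$ is tempered outside $S$, and a comparison of Euler factors gives
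\begin{equation}
\prod_{\chi}L^S\bigl(s,\,t(\Pi\otimes\chi)\otimes\rho(\Fr)^{-1}\bigr)=L^S(s,\rho'\otimes\rho'^{\vee})\qquad(\Re s>1),\tag{3.1}
\end{equation}
where $\chi$ runs over the characters of $\mathrm{Gal}(F'/F)$.

The right side is an Artin $L$-function over $F'$ of a representation that contains the trivial one, so it has a pole at $s=1$. Some factor on the left is therefore unbounded as $s\to1^+$. For that $\chi$, the pair $(\Pi\otimes\chi\beta^{-1},\pi)$ satisfies the hypotheses of Theorem B. Hence $t_v(\Pi\otimes\chi)$ is conjugate to $\beta(\Fr_v)\As_v(\pi)$ for almost all $v$, that is, $\Pi\otimes\chi\leftrightarrow\rho$. \qed

\section{\bf Unitary spherical representations}

In this section we prove Proposition C. Let $\oo$ be the ring of integers of $k$ and $\varpi$ a uniformizer. Let $\Lambda\subset V$ be the self-dual lattice, $\KK=\SO(\Lambda)$, and $Q(x)=\frac12(x,x)$. Put $\epsilon=1$ if $V$ is split and $\epsilon=-1$ otherwise. Write
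$$
\Lambda=\oo e\oplus\Lambda'\oplus\oo e',
$$
where $e,e'$ are isotropic, $(e,e')=1$, and $\Lambda'$ is their orthogonal complement. Define $a\in\SO(V)$ by $ae=\varpi^{-1}e$, $ae'=\varpi e'$ and $a|_{\Lambda'}=1$. Let $\iota\in\KK$ be an involution that exchanges $e$ and $e'$ and acts on $\Lambda'$ by a reflection. Then $\iota a\iota=a^{-1}$.

Let $\xi\in J$ be a $\KK$-fixed unit vector, and let $\omega(g)=\langle g\xi,\xi\rangle$ be the spherical function. We describe the numbers $\omega(a^j)=\omega(a^{-j})$ in two ways. Put
$$
R(z)=\frac{z^2-1}{z^2-q^{-1}}\cdot\frac{\det(z-q^{-1}t)}{\det(z-t)}.
$$

\begin{stmt}{Lemma 4.1}
There is a constant $C\neq0$ such that, for all $j\geq0$,
$$
q^{(m-1)j}\omega(a^j)=C\sum_x\Res_{z=x}z^{j-1}R(z),
$$
where $x$ runs over the distinct eigenvalues of $t$.
\end{stmt}

\begin{proof}
Let $n$ be the Witt index of $V$. The eigenvalues of $t$ are $x_1^{\pm1},\dots,x_n^{\pm1}$, together with $1$ and $-1$ if $\epsilon=-1$. The spherical function is defined for all $(x_i)\in(\C^\times)^n$ and depends continuously on them. So does the sum of residues, being an integral over a contour that encloses the eigenvalues but not $0$ or $\pm q^{-1/2}$. It therefore suffices to prove the identity for generic $x_i$, with $C$ independent of them.

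Macdonald's formula ([Mac]; [Ca], Theorem 4.2) reads
$$
\omega(a^{-j})=C_0\,q^{-(m-1)j}\sum_{w\in W}w\Bigl(x_1^j\prod_{i=1}^nc_i\Bigr),
\qquad
c_i=\prod_{y\in Y_i}\frac{1-q^{-1}y/x_i}{1-y/x_i}.
$$
Here $C_0>0$ depends only on $V$, $W$ is the relative Weyl group, and $Y_i$ consists of the $x_l^{\pm1}$ with $l>i$, together with $1$ and $-1$ if $\epsilon=-1$.

The stabilizer $W'$ of $x_1$ in $W$ fixes $c_1$. The sum of $w(c_2\cdots c_n)$ over $w\in W'$ is a positive constant, by the same formula for $\SO(\Lambda'\otimes k)$ with $j=0$. Thus $q^{(m-1)j}\omega(a^j)$ is a positive constant times
$$
\sum_{x\in\{x_i^{\pm1}\}}x^j\prod_{y\neq x,x^{-1}}\frac{1-q^{-1}y/x}{1-y/x},
$$
where $y$ runs over the other eigenvalues of $t$. The term indexed by $x$ equals $(1-q^{-1})^{-1}\Res_{z=x}z^{j-1}R(z)$, because the first factor of $R$ cancels the contribution of the eigenvalue $x^{-1}$ to the second. The same factor removes the poles at $\pm1$ when $\epsilon=-1$.
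\end{proof}

\begin{stmt}{Lemma 4.2}
There are a finite-dimensional subspace $\mathcal H\subset J$ containing $\xi$ and an operator $U$ on $\mathcal H$ such that
\begin{enumerate}
\item[(a)] $\langle U^j\xi,\xi\rangle=q^{mj}\omega(a^j)$ for all $j\geq0$;
\item[(b)] $\|Uu\|^2\geq\|u\|^2+|\langle u,\xi\rangle|^2$ for all $u\in\mathcal H$.
\end{enumerate}
\end{stmt}

\begin{proof}
Bars denote reduction modulo $\varpi$. Let $\KK_1\subset\KK$ be the stabilizer of the line $\langle\bar e\rangle$ in $\bar\Lambda$. Let $\mathcal H=J^{\KK_1}$, let $\mathrm{pr}:J\to\mathcal H$ be the orthogonal projection (averaging over $\KK_1$), and put $Uu=q^m\,\mathrm{pr}(au)$.

Let $M_1N_1$ and $M_1N_1^-$ be the parabolic subgroups that stabilize $ke$ and $ke'$. There is an Iwahori factorization
$$
\KK_1=N_1^-(\varpi\oo)\,M_1(\oo)\,N_1(\oo).
$$
Conjugation by $a$ is trivial on $M_1$, and it multiplies the vector groups $N_1^-$ and $N_1$ by $\varpi$ and $\varpi^{-1}$. Hence $a^i\KK_1a^j\subset\KK_1a^{i+j}\KK_1$ for $i,j\geq0$. It follows that $U^ju=q^{mj}\,\mathrm{pr}(a^ju)$, which gives (a).

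The involution $\eta=a\iota$ normalizes $M_1(\oo)$ and exchanges $N_1(\oo)$ with $N_1^-(\varpi\oo)$. So it normalizes $\KK_1$ and acts unitarily on $\mathcal H$. Since $a=\eta\iota$, we have
$$
U=q^m\eta T,\qquad\text{where}\quad Tu=\mathrm{pr}(\iota u).
$$
The operator $T$ is self-adjoint and fixes $\xi$. We claim that its eigenvalues have absolute value at least $q^{-m}$. Granting this, write $u=\langle u,\xi\rangle\xi+u'$ with $u'\perp\xi$. Then
$$
\|Uu\|^2=q^{2m}\|Tu\|^2\geq q^{2m}|\langle u,\xi\rangle|^2+\|u'\|^2=\|u\|^2+(q^{2m}-1)|\langle u,\xi\rangle|^2,
$$
which gives (b).

The claim is a classical computation in a polar graph (cf. [BCN]). The operator $T$ comes from the double coset $\KK_1\iota\KK_1$ in the Hecke algebra of $(\KK,\KK_1)$. This algebra acts faithfully on functions on $\KK/\KK_1$, the set of isotropic lines in $\bar\Lambda$. The $\KK_1$-orbit of $\iota\langle\bar e\rangle=\langle\bar e'\rangle$ consists of the lines not orthogonal to $\bar e$, namely the $q^{2m-2}$ lines
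$$
\ell_x=\langle\bar e'+x-Q(x)\bar e\rangle\qquad(x\in\bar\Lambda').
$$
So the eigenvalues of $T$ are among those of $q^{2-2m}\mathcal A$, where $\mathcal A$ is the adjacency matrix of the relation of non-orthogonality on isotropic lines.

The entry of $\mathcal A^2$ at $(\langle\bar e\rangle,\ell)$ is the number of $x$ for which $\ell_x$ is not orthogonal to $\ell$. If $\ell=\langle\bar e\rangle$, it is $q^{2m-2}$. If $\ell$ is any other line orthogonal to $\bar e$, we are counting the complement of an affine hyperplane, and it is $q^{2m-2}-q^{2m-3}$. Otherwise we may take $\ell=\langle\bar e'\rangle$. We are then counting the $x$ with $Q(x)\neq0$, of which there are $q^{2m-2}-q^{2m-3}-\epsilon(q^{m-1}-q^{m-2})$. Thus
$$
(\mathcal A+\epsilon q^{m-1})(\mathcal A-\epsilon q^{m-2})=(q^{2m-2}-q^{2m-3})\,\mathbf 1,
$$
where $\mathbf 1$ is the all-ones matrix. The eigenvalue of $\mathcal A$ on constants is $q^{2m-2}$, and on functions of sum zero its eigenvalues are among $-\epsilon q^{m-1}$ and $\epsilon q^{m-2}$. All have absolute value at least $q^{m-2}$, as claimed.
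\end{proof}

\begin{proof}[Proof of Proposition C]
By Lemma 4.2(b), $U$ is invertible. Put $b_j=\langle U^j\xi,\xi\rangle$ for $j\in\Z$. The same inequality with $u=U^{-j}\xi$ gives
$$
|b_{-j}|^2\leq\|U^{1-j}\xi\|^2-\|U^{-j}\xi\|^2.
$$
Summing over $j\geq1$, we see that $b_j\to0$ as $j\to-\infty$.

On the other hand, Lemmas 4.1 and 4.2(a) give, for $j\geq0$,
\begin{equation}
b_j=C\,q^j\sum_x\Res_{z=x}z^{j-1}R(z)=\sum_xp_x(j)\,(qx)^j,\tag{4.3}
\end{equation}
where the polynomial $p_x$ is non-zero exactly when $R$ has a pole at $x$. By the Jordan form of $U$, the sequence $b_j$ is an exponential polynomial on all of $\Z$. So (4.3) holds for negative $j$ too. An exponential polynomial that tends to $0$ as $j\to-\infty$ involves only bases of absolute value greater than $1$. Hence $R$ has no pole at an eigenvalue $x$ with $|x|\leq q^{-1}$. The first factor of $R$ has neither zeros nor poles in $|z|\leq q^{-1}$, and the proposition follows.
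\end{proof}

\section{\bf Proof of Theorem B}

An Euler product $L^S(s,X)$ of fixed degree, in which all eigenvalues of the $X_v$ have absolute value $1$, is holomorphic and non-zero for $\Re s>1$. Each of its factors is finite and non-zero at $s=1$, so we may enlarge $S$ freely. We put the places above $2$ in $S$.

\medskip

\noindent{\it The group.} Let $V_0$ be the space of Hermitian $2\times2$ matrices over $K$, with the determinant as quadratic form. The group
$$
H=\{h\in R_{K/F}\GL(2):\det h\in\GL(1)_{/F}\}
$$
acts on $V_0$ by $X\mapsto(\det h)^{-1}hX\,{}^t\bar h$, and this identifies $H$ with $\GSpin(V_0)$. Let $V$ be the sum of $V_0$ and four hyperbolic planes, and put $G=\GSpin(V)$. This quasi-split group has a maximal parabolic subgroup $P=MN$, conjugate to its opposite, with $M=\GL(4)\times H$.

We recall the standard description of the dual side ([AS1], \S2; [HS]; for $H$, see [AR], \S2.2). The dual groups of $G$ and $H$ are the identity components of $\GO(12,\C)$ and $\GO(4,\C)$. When $K$ is a field, its non-trivial automorphism acts on them through a reflection. So Satake parameters may be viewed in $\GO(12,\C)$ and $\GO(4,\C)$. The inclusion $H\subset R_{K/F}\GL(2)$ is dual to $(g,g')\mapsto g\otimes g'$, with $\varsigma$ as the reflection. The inclusion of $L$-groups for $M\subset G$ is
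$$
(A,B)\mapsto A\oplus B\oplus\lambda\,{}^tA^{-1},
$$
where $\lambda$ is the similitude factor of $B$. On the Lie algebra of the dual of $N$, the pair $(A,B)$ acts with the eigenvalues of $(A\otimes B^{-1})\oplus\lambda^{-1}\wedge^2A$.

Choose a cusp form in $\pi$ that is non-zero at the identity, and enlarge $S$ so that it is spherical outside $S$. Its restriction to $H(\A_F)$ is a non-zero cusp form, and a Hecke eigenfunction with Satake parameter $B_v$ at each $v\notin S$. Projecting it to an irreducible summand gives a unitary cuspidal representation $\pi_0$ of $H(\A_F)$ with these parameters. The similitude factor $\lambda_v$ of $B_v$ has absolute value $1$. Put
$$
I(s)=\mathrm{Ind}_{P(\A_F)}^{G(\A_F)}\bigl(\Pi|\det|^s\otimes\pi_0\bigr)
$$
(normalized induction). Its Satake parameter at $v\notin S$ is
\begin{equation}
t_v(s)=q_v^{-s}A_v\oplus B_v\oplus q_v^{s}\lambda_v\,{}^tA_v^{-1}.\tag{5.1}
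\end{equation}

\medskip

\noindent{\it The pole.} Let $f=\otimes_vf_v$ be a section of $I(s)$ whose restriction to the maximal compact subgroup is independent of $s$ and finite under that subgroup, with $f_v$ the normalized spherical vector for $v\notin S$. Let $E(s,f)$ be its Eisenstein series and $\mathcal M(s)$ the standard intertwining operator. We use three standard facts.

\begin{enumerate}
\item[(5.2)] ([La2]; [MW], II.1.7 and IV.1.8.) $E(s,f)$ and $\mathcal M(s)f$ are meromorphic in $s$. The constant term of $E(s,f)$ along $P$ is $f+\mathcal M(s)f$. Its constant terms along the other proper standard parabolic subgroups vanish.
\item[(5.3)] (The Gindikin--Karpelevich formula; [La1], [Sh2].) For $\Re s$ large,
$$
\mathcal M(s)f=c(s)\,\bigotimes_{v\in S}\mathcal M_v(s)f_v\otimes\bigotimes_{v\notin S}\tilde f_v,
$$
where the $\tilde f_v$ are normalized spherical vectors and
$$
c(s)=\frac{L^S(s,A\otimes B^{-1})\,L^S(2s,\lambda^{-1}\wedge^2A)}{L^S(s+1,A\otimes B^{-1})\,L^S(2s+1,\lambda^{-1}\wedge^2A)}.
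$$
\item[(5.4)] ([Sh1], \S2; [Wal], ch.~10.) Each local operator $\mathcal M_v(s)$ extends to a meromorphic family of operators on smooth vectors, continuous when $v$ is archimedean.
\end{enumerate}

The operator $\mathcal M_v(s)$ has no zeros. Indeed, take a holomorphic section supported on the open cell, with $f_s(w_0^{-1}n)=\phi(n)u$, where $u\neq0$ is a smooth vector of the inducing representation and $\phi\in C_c^\infty(N(F_v))$ has integral $1$. Then
$$
(\mathcal M_v(s)f_s)(1)=\int_{N(F_v)}f_s(w_0^{-1}n)\,dn=u
$$
for all $s$. So the leading Laurent coefficient of $\mathcal M_v(s)$ at $s=1$ occurs in degree $\leq0$. By density, it is non-zero on some vector $f_v$ that is finite under the maximal compact subgroup. Choose such an $f_v$ for each $v\in S$.

The function $c(s)$ is holomorphic for $\Re s>1$, so (5.3) holds in that half-plane. Three of the four Euler products in $c(s)$ are holomorphic and non-zero at $s=1$, by absolute convergence. The fourth is unbounded as $s\to1^+$, by hypothesis. Therefore $\mathcal M(s)f$ has a pole at $s=1$, and by (5.2) so does $E(s,f)$.

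\medskip

\noindent{\it The residue.} Let $\mathcal E$ be the leading Laurent coefficient of $E(s,f)$ at $s=1$. It is a non-zero automorphic form with unitary central character. The term $f$ in (5.2) is entire, so the constant term of $\mathcal E$ comes from $\mathcal M(s)f$ alone, and its exponent has real part $|\det|^{-1}$. By Langlands' criterion ([MW], I.4.11), under which negative cuspidal exponents imply square-integrability, $\mathcal E$ is square-integrable modulo the centre.

Fix $v\notin S$ and write $q=q_v$. The form $\mathcal E$ is spherical at $v$ and is a Hecke eigenfunction there with parameter $t_v(1)$. Hence $g\mapsto\langle g\mathcal E,\mathcal E\rangle/\|\mathcal E\|^2$ is the spherical function on $G(F_v)$ with that parameter. It is positive definite, so the irreducible spherical representation with parameter $t_v(1)$ is unitary.

Choose $\mu\in\C$ with $\mu^2\lambda_v=1$; then $|\mu|=1$. Twist this representation by the spinor norm composed with the unramified character $\varpi\mapsto\mu$. This multiplies its parameter by $\mu$ and makes the central $F_v^\times$ act trivially. We obtain a unitary spherical representation of $G(F_v)/F_v^\times=\SO(V\otimes F_v)$ whose parameter, by (5.1), is
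$$
t=q^{-1}\mu A_v\oplus\mu B_v\oplus q\,{}^t(\mu A_v)^{-1}.
$$
The eigenvalues of the three blocks have absolute values $q^{-1}$, $1$ and $q$, so Proposition C applies.

On the circle $|z|=q^{-1}$, the zeros of $\det(z-t)$ are the four eigenvalues of $q^{-1}\mu A_v$, and the zeros of $\det(z-q^{-1}t)$ are the four eigenvalues of $q^{-1}\mu B_v$. The quotient has no pole on this circle, so the two multisets coincide. Thus the semisimple matrices $A_v$ and $B_v$ are conjugate. This proves Theorem B, and with it Theorem A. \qed

\section*{\bf Bibliography}

\begin{description}

\item[{[AC]}] J. Arthur and L. Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies {\bf 120}, Princeton (1989).

\item[{[AR]}] M. Asgari and A. Raghuram, A cuspidality criterion for the exterior square transfer of cusp forms on GL$(4)$, in {\it On certain $L$-functions}, Clay Math. Proc. {\bf 13} (2011), 33--53.

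\item[{[AS1]}] M. Asgari and F. Shahidi, Generic transfer for general spin groups, Duke Math. J. {\bf 132} (2006), 137--190.

\item[{[AS2]}] M. Asgari and F. Shahidi, Image of functoriality for general spin groups, Manuscripta Math. {\bf 144} (2014), 609--638.

\item[{[Ba]}] D. Barbasch, The unitary spherical spectrum for split classical groups, J. Inst. Math. Jussieu {\bf 9} (2010), 265--356.

\item[{[BaR]}] L. Barthel and D. Ramakrishnan, A nonvanishing result for twists of $L$-functions of GL$(n)$, Duke Math. J. {\bf 74} (1994), 681--700.

\item[{[BCN]}] A. Brouwer, A. Cohen and A. Neumaier, {\it Distance-regular graphs}, Springer (1989).

\item[{[Ca]}] W. Casselman, The unramified principal series of $p$-adic groups I: the spherical function, Compositio Math. {\bf 40} (1980), 387--406.

\item[{[DS]}] P. Deligne and J.-P. Serre, Formes modulaires de poids $1$, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 507--530.

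\item[{[GeJ]}] S. Gelbart and H. Jacquet, A relation between automorphic representations of GL$(2)$ and GL$(3)$, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 11} (1978), 471--542.

\item[{[GRS]}] D. Ginzburg, S. Rallis and D. Soudry, On explicit lifts of cusp forms from GL$_m$ to classical groups, Ann. of Math. {\bf 150} (1999), 807--866.

\item[{[HS]}] J. Hundley and E. Sayag, {\it Descent construction for GSpin groups}, Mem. Amer. Math. Soc. {\bf 243} (2016).

\item[{[JS]}] H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations I, II, Amer. J. Math. {\bf 103} (1981), 499--558, 777--815.

\item[{[K1]}] H. Kim, Langlands--Shahidi method and poles of automorphic $L$-functions: application to exterior square $L$-functions, Canad. J. Math. {\bf 51} (1999), 835--849.

\item[{[K2]}] H. Kim, Functoriality for the exterior square of GL$_4$ and the symmetric fourth of GL$_2$, J. Amer. Math. Soc. {\bf 16} (2003), 139--183.

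\item[{[Kr]}] M. Krishnamurthy, The Asai transfer to GL$_4$ via the Langlands--Shahidi method, Int. Math. Res. Not. (2003), no. 41, 2221--2254.

\item[{[La1]}] R. P. Langlands, {\it Euler products}, Yale University Press (1971).

\item[{[La2]}] R. P. Langlands, {\it On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. {\bf 544}, Springer (1976).

\item[{[La3]}] R. P. Langlands, {\it Base change for GL$(2)$}, Ann. of Math. Studies {\bf 96}, Princeton (1980).

\item[{[Mac]}] I. G. Macdonald, {\it Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras (1971).

\item[{[Ma]}] K. Martin, Modularity of hypertetrahedral representations, C. R. Math. Acad. Sci. Paris {\bf 339} (2004), 99--102.

\item[{[MW]}] C. M{\oe}glin and J.-L. Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. {\bf 113} (1995).

\item[{[Ra1]}] D. Ramakrishnan, Modularity of the Rankin--Selberg $L$-series, and multiplicity one for SL$(2)$, Ann. of Math. {\bf 152} (2000), 45--111.

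\item[{[Ra2]}] D. Ramakrishnan, Modularity of solvable Artin representations of GO$(4)$-type, Int. Math. Res. Not. (2002), no. 1, 1--54.

\item[{[Se]}] J.-P. Serre, Modular forms of weight one and Galois representations, in {\it Algebraic number fields}, Academic Press (1977), 193--268.

\item[{[Sh1]}] F. Shahidi, On certain $L$-functions, Amer. J. Math. {\bf 103} (1981), 297--355.

\item[{[Sh2]}] F. Shahidi, On the Ramanujan conjecture and finiteness of poles for certain $L$-functions, Ann. of Math. {\bf 127} (1988), 547--584.

\item[{[Tu]}] J. Tunnell, Artin's conjecture for representations of octahedral type, Bull. Amer. Math. Soc. {\bf 5} (1981), 173--175.

\item[{[Wal]}] N. Wallach, {\it Real reductive groups II}, Academic Press (1992).

\item[{[Wan]}] J. Wang, Strong Artin conjecture for generalized octahedral representations in GL$_3$, arXiv:2609.38231 (2026).

\item[{[X]}] {\it Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint, arXiv:2612.28560 (2026).

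\end{description}

\end{document}
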